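# Rigidity of maximal plurisubharmonic functions and the extreme rays of the negative cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Ω ⊂ ℂⁿ, n ≥ 2, be a smoothly bounded domain with a plurisubharmonic defining function. Let u be plurisubharmonic, with zero boundary values and with Monge–Ampère measure supported in a compact set K. We prove that every negative plurisubharmonic summand of u is a constant multiple of u outside the holomorphic hull of K. We deduce that all multipole Green functions and all relative extremal functions of non-pluripolar compact sets are extreme in the cone of negative plurisubharmonic functions, and that the extreme elements form a dense G_δ. This proves a conjecture of Rashkovskii. It also proves, for these domains, a conjecture of Carlehed and Wiegerinck, which we show can fail when the boundary has corners. Finally, we disprove Coman's conjecture for two poles of equal weight.

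## 1. Introduction

Let PSH⁻(Ω) be the cone of plurisubharmonic (psh) functions u ≤ 0, u ≢ −∞, with the L¹_loc topology. A nonzero element u is *extreme* if u = φ + ψ with φ, ψ ∈ PSH⁻(Ω) forces φ = cu for a constant c. By Choquet's theorem every element of the cone is an average of extreme ones. In the unit disc the extreme elements are the multiples of Green functions and of Poisson kernels.

### Previous results

In higher dimension only special families of extreme functions were known.

- Cegrell and Thorbiörnson [CT] proved that pluricomplex Green functions with one pole are extreme.
- Carlehed and Wiegerinck [CW] proved extremality for Green functions of the ball with two poles of equal weight, for Green functions of the bidisc with equally weighted poles on an axis, and for max(log|z|, −1) in the ball. They showed that the bidisc functions are *not* extreme when the weights differ. They asked whether functions that are maximal on a large enough set are extreme, and conjectured that the relative extremal function of every sufficiently regular compact set is extreme.
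- Rashkovskii [R] proved that the Green function of an extreme maximal singularity is extreme. He conjectured that every psh solution of (dd^c u)ⁿ = δ_p in the ball with zero boundary values is extreme.

The second theme of [CW] is Coman's conjecture [Co], that the multipole Green and Lempert functions agree on bounded convex domains. It fails for two poles of different weights [CW, W], and for four [TT] or three [T] poles of equal weight. For two poles of equal weight it holds in the ball [Co], the bidisc [KTZ] and the polydisc [K]. To my knowledge this last case was open for general convex domains, as were the two conjectures above.

### New results

Call Ω ⊂ ℂⁿ *admissible* if n ≥ 2 and Ω is a bounded C^∞ domain with a defining function ρ ∈ C^∞(Ω̄) that is psh in Ω. All smoothly bounded strongly pseudoconvex domains and all smoothly bounded convex domains are admissible. Write K̂ for the 𝒪(Ω)-hull of a compact set K.

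A psh function that tends to 0 at ∂Ω is bounded near ∂Ω, so its Monge–Ampère measure is well defined [D3, III.4].

**Theorem A.** *Let Ω be admissible. Let u ∈ PSH⁻(Ω) tend to 0 at ∂Ω, and suppose (dd^c u)ⁿ is supported in a compact set K ⊂ Ω. If u = φ + ψ with φ, ψ ∈ PSH⁻(Ω), then there is c ∈ [0,1] such that φ = cu on Ω∖K̂.*

No continuity or boundedness of u is assumed.

**Theorem B.** *Let Ω be admissible.*

1. *If u ≠ 0 is as in Theorem A and K̂ has Lebesgue measure zero, then u is extreme. In particular, every Green function with finitely many poles and arbitrary positive weights is extreme, and Rashkovskii's conjecture holds.*
2. *For every non-pluripolar compact set K ⊂ Ω, the regularized relative extremal function u_K\* is extreme.*

**Theorem C.** *If Ω is admissible, the extreme elements form a dense G_δ subset of PSH⁻(Ω).*

Thus, in contrast with dimension one, a generic negative psh function is extreme. Analogous density statements are known for convex functions [J] and for closed positive currents [D1].

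Some boundary regularity is needed. The examples of [CW] show that Theorems A and B(1) fail in the bidisc. In §7 we show that B(2) fails in a product of annuli.

**Theorem D.** *For every n ≥ 2 there is a smoothly bounded strongly convex domain in ℂⁿ in which the Green and Lempert functions differ for some pair of poles of equal weight.*

That Green function is extreme by Theorem B. So Coman's conjecture cannot be repaired by restricting it to extreme Green functions, a possibility raised in [CW].

### Idea of the proof of Theorem A

Put f = φ/u. Near ∂Ω the positive current

S = u² df ∧ d^c f ∧ (dd^c u)^{n−2}

satisfies dd^c S ≤ 0. A boundary formula for mixed Monge–Ampère masses (§3) shows that dd^c S has total mass zero. This is where smoothness of ∂Ω enters. These two facts force f to be constant near ∂Ω (§4). The equality φ = cu then propagates up to K̂ (§5).

## 2. Calculus

Write β = dd^c|z|² and [g] = dg ∧ d^c g.

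We compute with functions that are locally of the form g = F(w₁,…,w_m), with F smooth and the w_i bounded psh. Locally F is a difference of convex functions that are increasing in each variable, so g is locally a difference of bounded psh functions.

For such functions g_i and a closed positive current R, the currents g₀ dd^c g₁ ∧ … ∧ dd^c g_k ∧ R are defined. They are the limits of the expressions obtained by mollifying the w_i ([BT], [D3, III.3]). Factors [g] = ½dd^c g² − g dd^c g are allowed too. Hence the chain rule, the product rule, integration by parts with compact support, and pointwise inequalities all pass from the smooth case.

We use three facts.

**(C1)** dd^c([g] ∧ R) = −(dd^c g)² ∧ R. This follows from the formula for [g].

**(C2)** If [g] ∧ R = 0, then gR is closed, so dd^c g ∧ R = 0. Moreover (dg ∧ d^c g′ + dg′ ∧ d^c g) ∧ R = 0 for every g′.

Indeed, the smooth approximants g_j satisfy [g_j] ∧ R → 0, so dg_j ∧ R → 0 by Cauchy–Schwarz. The mixed term lies between ±(t⁻¹[g] + t[g′]) ∧ R for every t > 0.

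**(C3)** A compactly supported, positive, dd^c-closed current of bidimension (p,p) with p ≥ 1 is zero. To see this, test it on |z|²β^{p−1}.

## 3. Mixed masses as boundary integrals

In §§3–6, Ω is admissible. Let ℒ be the set of psh functions w with Cρ ≤ w ≤ 0 for some C > 0. For w_i ∈ ℒ put

M(w₁,…,w_n) = ∫_Ω dd^c w₁ ∧ … ∧ dd^c w_n.

If w ≤ w′ in ℒ and T is closed and positive of bidimension (1,1), then

∫ dd^c w′ ∧ T ≤ ∫ dd^c w ∧ T.  (3.1)

Indeed, max(w′, w + ε) equals w + ε near ∂Ω, so it has the same mass against T as w, and it decreases to w′ as ε ↓ 0. Since dd^c ρ is bounded, (3.1) shows that every product of factors β and dd^c w, with w ∈ ℒ, has finite mass.

The goal of this section is the following identity.

**Proposition 3.1.** *Let φ, ψ ∈ ℒ and u = φ + ψ ≠ 0, and suppose (dd^c u)ⁿ = 0 near ∂Ω. Then h = φψ/u belongs to ℒ, and*

M(φ, ψ, u, …, u) = M(h, u, u, …, u).

### 3.1. Boundary measures and traces

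We use a polarized form of Demailly's boundary measure [D2]. For χ ∈ C^∞(Ω̄), w_i ∈ ℒ and T = dd^c w₂ ∧ … ∧ dd^c w_n, put

B(χ; w₁,…,w_n) = ∫_Ω (χ dd^c w₁ − w₁ dd^c χ) ∧ T.

This is symmetric in the w_i. Indeed, dd^c χ is a difference of bounded closed positive forms, so integration by parts for psh functions with zero boundary values applies [Ce, Theorem 3.2].

Clearly B(1; ·) = M. By Stokes' theorem,

B(χ; ρ,…,ρ) = ∫_{∂Ω} χ dμ, where μ = d^cρ ∧ (dd^cρ)^{n−1} on ∂Ω.

The density of μ is a multiple of the Levi determinant. So the weakly pseudoconvex boundary points form a compact μ-null set.

The value of B depends only on the restriction of χ to ∂Ω. To see this, let χ vanish on ∂Ω. Fix a smooth function η equal to 1 on (−∞,−1] and to 0 near 0. Then B vanishes on the compactly supported function χη(ρ/ε). The function χ − χη(ρ/ε) vanishes outside {ρ > −ε}. On that set its second derivatives are O(1/ε), while w₁ = O(ε). The masses of T and of dd^c w₁ ∧ T on that set tend to 0, so B(χ; ·) = 0.

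We may therefore replace any χ by χe^{ρ/ε}. Note that

dd^c(χe^{ρ/ε}) = e^{ρ/ε}(ε⁻²χ[ρ] + O(1/ε)),

and that ε⁻¹w₁e^{ρ/ε} tends to 0 pointwise and boundedly. Dominated convergence gives

B(χ; w₁,…,w_n) = lim_{ε→0} ∫ χ (w₁/ρ) dσ_ε^T, where σ_ε^T = ε⁻²|ρ|e^{ρ/ε}[ρ] ∧ T ≥ 0.  (3.2)

By (3.2) and symmetry, for χ ≥ 0 the value of B increases when any w_i decreases.

The same proof applies to T = β^{n−1} and to a subharmonic function r with |r| ≤ C|ρ| and finite Riesz mass. It gives

∫ dd^c r ∧ β^{n−1} = lim_{ε→0} ∫ (r/ρ) dσ_ε^T, for T = β^{n−1}.  (3.3)

On bounded Borel functions on Ω define the seminorm

‖g‖ = sup_T limsup_{ε→0} ∫ |g| dσ_ε^T,

where T ranges over the products dd^c w₂ ∧ … ∧ dd^c w_n with ρ ≤ w_i ≤ 0. It depends only on the values of g near ∂Ω. By (3.2) and monotonicity,

‖g‖ = ∫_{∂Ω} |g| dμ for g ∈ C(Ω̄), and ‖w/ρ‖ = M(w,ρ,…,ρ) for w ∈ ℒ.  (3.4)

Call a bounded Borel function g *tame* if it is a ‖·‖-limit of functions g_k ∈ C(Ω̄). The g_k may be taken smooth. By (3.4) their boundary values converge in L¹(μ) to a bounded function, the *trace* of g.

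Tame functions form a closed subspace of the bounded Borel functions. A Lipschitz function of two tame functions is tame, and its trace is the same function of the two traces. Approximation by continuous functions also gives, for tame g,

‖g‖ = lim_{ε→0} ∫ |g| dσ_ε^{T₀}, where T₀ = (dd^cρ)^{n−1}.  (3.5)

**Lemma 3.2.** *If w_i ∈ ℒ and each w_i/ρ is tame with trace a_i, then M(w₁,…,w_n) = ∫ a₁⋯a_n dμ.*

*Proof.* We show by induction on k that

B(χ; w₁,…,w_k,ρ,…,ρ) = ∫ χ a₁⋯a_k dμ

for all smooth χ. The case k = 0 was noted above. For smooth g, (3.2) gives

|B(χ; w_{k+1},w₁,…,w_k,ρ,…) − B(χg; ρ,w₁,…,w_k,ρ,…)| ≤ C‖w_{k+1}/ρ − g‖,

with C independent of g. Apply the induction hypothesis to the second term and let g tend to w_{k+1}/ρ. ∎

### 3.2. Maximal functions and their summands have traces

**Lemma 3.3.** *If u ∈ ℒ and (dd^c u)ⁿ = 0 near ∂Ω, then u/ρ is tame.*

*Proof.* We use the theorem of Caffarelli, Kohn, Nirenberg and Spruck [CKNS]: on a smoothly bounded strongly pseudoconvex domain D, the equation (dd^c W)ⁿ = δⁿβⁿ, with δ > 0 and smooth boundary data, has a psh solution W ∈ C^∞(D̄).

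*Step 1.* For each δ > 0 there are g ∈ C_c^∞(Ω) and w ∈ ℒ such that

|u − g| ≤ δ − w on Ω, and ‖w/ρ‖ ≤ δ.  (3.6)

Put A = 2 sup|u| + 1. The function u is quasicontinuous [BT] and tends to 0 at ∂Ω. Hence there are an open set G ⋐ Ω of arbitrarily small capacity and g ∈ C_c^∞(Ω) with |u − g| ≤ δ off G and |u − g| ≤ A everywhere.

Take w = A u_G, where u_G is the relative extremal function of G. It satisfies u_G = −1 on G and ∫(dd^c u_G)ⁿ = Cap(G). Cegrell's inequality M(w₁,…,w_n) ≤ ∏ M(w_i,…,w_i)^{1/n} [Ce, Corollary 5.6] and (3.4) give ‖w/ρ‖ ≤ C·Cap(G)^{1/n}. This proves (3.6).

*Step 2.* Let ξ ∈ ∂Ω be a strongly pseudoconvex point. Choose a smooth strongly pseudoconvex domain D ⊂ Ω that coincides with Ω near ξ and is so small that (dd^c u)ⁿ = 0 on D. Let Γ be the closure of ∂D ∩ Ω, so that ξ ∉ Γ.

By [CKNS] there is a psh function γ ∈ C^∞(D̄) with

- (dd^cγ)ⁿ = βⁿ and γ ≤ 0;
- γ = −1 on Γ;
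- γ = 0 on ∂Ω ∩ V, where V is a small ball about ξ with D ∩ V = Ω ∩ V.

Given δ, take g and w as in (3.6). Solve (dd^c W)ⁿ = δⁿβⁿ in D with W = g on ∂D. Both functions ±(u − W) + δγ + w have upper limit at most 0 at ∂D. On Γ this follows from (3.6). At the other boundary points u, W and w all tend to 0. Moreover

(dd^c(W + δγ + w))ⁿ ≥ 0 = (dd^c u)ⁿ, and (dd^c(u + δγ + w))ⁿ ≥ δⁿβⁿ = (dd^c W)ⁿ.

The comparison principle gives |u − W| ≤ −δγ − w in D.

The functions W/ρ and γ/ρ are smooth on Ω̄ ∩ V. For τ ∈ C_c^∞(V) with |τ| ≤ 1 we obtain

‖τu/ρ − τW/ρ‖ ≤ δ‖τγ/ρ‖ + δ.

Since γ does not depend on δ, the function τu/ρ is tame.

*Step 3.* By a partition of unity, τu/ρ is tame for every smooth τ that vanishes near the weakly pseudoconvex points. Those points form a compact μ-null set, so ‖1 − τ‖ can be made arbitrarily small. As u/ρ is bounded, it is tame. ∎

**Lemma 3.4.** *If φ, ψ ∈ ℒ and (φ + ψ)/ρ is tame, then φ/ρ and ψ/ρ are tame.*

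*Proof.* The function φ is the classical Green potential of its Riesz measure, which is finite. Write φ = φ_k + r_k, where φ_k is the potential of the restriction of that measure to {ρ ≤ −1/k}. Then r_k is subharmonic, φ ≤ r_k ≤ 0, and ∫Δr_k → 0.

Near ∂Ω the function φ_k is harmonic, and it vanishes on ∂Ω. So φ_k/ρ is smooth up to the boundary there, and is therefore tame. Decompose ψ = ψ_k + r_k′ in the same way.

The function (r_k + r_k′)/ρ is nonnegative and tame. By (3.5), the bound T₀ ≤ Cβ^{n−1}, and (3.3),

‖r_k/ρ‖ ≤ ‖(r_k + r_k′)/ρ‖ ≤ C ∫ dd^c(r_k + r_k′) ∧ β^{n−1} → 0.

Thus φ/ρ is a limit of the tame functions φ_k/ρ. The same argument applies to ψ. ∎

*Proof of Proposition 3.1.* On the negative quadrant, xy/(x + y) is convex and increasing in each variable. So h is psh, and φ ≤ h ≤ 0.

By Lemmas 3.3 and 3.4, φ/ρ and ψ/ρ have traces a, b ≥ 0. The function xy/(x + y), set equal to 0 at the origin, is Lipschitz on the closed positive quadrant. Hence h/ρ is tame with trace ab/(a + b). By Lemma 3.2, both masses equal ∫ ab(a + b)^{n−2} dμ. ∎

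## 4. Rigidity near the boundary

**Proposition 4.1.** *Under the hypotheses of Theorem A, there is c ∈ [0,1] with φ = cu near ∂Ω.*

*Proof.* We may assume u ≠ 0, so u < 0 everywhere. Replace φ and ψ by max(φ,−1) and max(ψ,−1), and u by their sum. This changes nothing near ∂Ω. Now u is bounded, and maximal outside a compact set. The comparison principle gives u ≥ Cρ, so φ, ψ, u ∈ ℒ.

Put

ω = dd^c u, f = φ/u ∈ [0,1], q = φ²/u = φ − h.

Since u is locally bounded away from 0, §2 applies to these functions. Write N_s = {−s < ρ < 0}, and fix s so small that ωⁿ = 0 on N_s. Expanding ωⁿ shows that every product of n factors dd^cφ or dd^cψ vanishes on N_s.

**Step 1: the basic identity.** The chain rule gives

dd^c q = 2f dd^cφ − f²ω + 2u[f].  (4.1)

Multiplying by u/2 gives u²[f] = ½u dd^c q − φ dd^cφ + ½qω. Hence

dd^c(u²[f]) = dd^c q ∧ ω − (dd^cφ)².  (4.2)

Both identities also hold after wedging with powers of ω.

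Let S = u²[f] ∧ ω^{n−2} ≥ 0 and ν = dd^c S. By (4.2), ν is a finite signed measure, and by Proposition 3.1,

ν(Ω) = M(φ,u,…,u) − M(h,u,…,u) − M(φ,φ,u,…,u)
  = M(φ,ψ,u,…,u) − M(h,u,…,u) = 0.  (4.3)

On N_s, (4.1) and (4.2) give

ν = 2u[f] ∧ ω^{n−1} ≤ 0.  (4.4)

**Step 2: a boundary estimate.** For w ∈ ℒ put w_ε = ε(e^{w/ε} − 1). This function is psh, satisfies w ≤ w_ε ≤ 0, and has dd^c w_ε ≥ ε⁻¹e^{w/ε}[w]. Hence [w] ≤ Cε dd^c w_ε on N_ε, with C independent of ε.

Since u df = dφ − f du, we have u²[f] ≤ 2[φ] + 2[u]. Apply the preceding bound to φ, u and ρ. The resulting mixed masses are bounded uniformly in ε by (3.1), so

∫_{N_ε} dd^cρ ∧ S ≤ Cε, and ∫_{N_ε} [ρ] ∧ S ≤ Cε².  (4.5)

**Step 3: S = 0 on N_s.** Let θ(t) = 1 − max(0, 1 + t/s)³. This is a C² function with θ(0) = 0 and θ = 1 on (−∞,−s]. On (−s,0) we have θ < 1, θ′ < 0 and θ″ < 0.

Test the equation dd^c S = ν on θ(ρ)η(ρ/ε), with η as in §3.1. On (−ε,0), the first derivative of θ(t)η(t/ε) is O(1) and the second is O(1/ε). By (4.5) we may let ε → 0. Using (4.3), we obtain

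∫ (θ(ρ) − 1) dν = ∫ (θ′(ρ) dd^cρ + θ″(ρ)[ρ]) ∧ S.

The left side is nonnegative by (4.4), and both terms on the right are nonpositive. So all of them vanish:

ν = 0, dd^cρ ∧ S = 0 and [ρ] ∧ S = 0 on N_s.

Now test on χ(ρ)|z|², with χ ∈ C_c^∞(−s,0). Every term containing a derivative of χ(ρ) vanishes, the mixed ones by Cauchy–Schwarz. What remains is ∫ χ(ρ) β ∧ S = 0. Therefore [f] ∧ ω^{n−2} = 0 on N_s.

**Step 4: removing the factors ω.** Let 0 ≤ k ≤ n − 3, and suppose [f] ∧ ω^{k+1} = 0 on some collar N_s. We show that [f] ∧ ω^k = 0 on a smaller collar. All currents in this step are considered on N_s.

Put R₁ = dd^cφ ∧ ω^k and R₂ = ω^{k+1}. By positivity, [f] ∧ R_i = 0. By (C2), fR_i and f²R_i are closed, and

dd^cφ ∧ R_i = dd^c(fu) ∧ R_i = fω ∧ R_i.  (4.6)

Let P = −u[f] ∧ ω^k ≥ 0. By (4.1),

2P = 2fR₁ − f²R₂ − dd^c q ∧ ω^k,

so P is closed. By (4.2), (4.1) and (4.6),

ω ∧ P = dd^c(uP) = ((dd^cφ)² − 2f dd^cφ ∧ ω + f²ω²) ∧ ω^k = 0.

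Let t < 0 be the maximum of u on Ω∖N_s. For χ ∈ C_c^∞(t,0), the function g = χ(u) has compact support in N_s. This holds because u is upper semicontinuous and tends to 0 at ∂Ω. By the chain rule,

(dd^c g)² ∧ P = (χ′(u)²ω + 2χ′(u)χ″(u)[u]) ∧ ω ∧ P = 0.

By (C1), the compactly supported positive current [g] ∧ P is dd^c-closed. Its bidimension is (n−2−k, n−2−k), and n−2−k ≥ 1, so it vanishes by (C3). Varying χ gives [u] ∧ P = 0 on {u > t}.

Consequently dd^c(gP) = χ″(u)[u] ∧ P = 0. For χ ≥ 0, (C3) now gives gP = 0. So P vanishes on {u > t}, and this set contains a collar.

**Conclusion.** By Steps 3 and 4, [f] = 0 on a collar. By (C2), df = 0 there in the sense of distributions. A smoothly bounded pseudoconvex domain in ℂⁿ, n ≥ 2, has connected boundary, so thin collars are connected. Thus φ = cu almost everywhere on a collar. Both sides are psh, so they agree everywhere on it. ∎

## 5. Propagation, and the proofs of Theorems A and B

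Return to the original, possibly unbounded, functions φ, ψ, u. Put ω = dd^c u and v = φ − cu. By Proposition 4.1, v has compact support in Ω.

The functions φ and ψ are bounded outside a compact subset of Ω. So products of at most n factors dd^cφ or dd^cψ are well defined, and they are the weak limits of the mollified products [D3, III.4]. Products involving dd^c v are defined by linearity.

The induction in the next lemma is in the spirit of Błocki's uniqueness argument [B].

**Lemma 5.1.** *Let Y = Ŷ be a compact subset of Ω, possibly empty. If (dd^c v)² ∧ ω^{n−2} = 0 on U = Ω∖Y, then φ = cu on U.*

*Proof.* A subscript j denotes mollification. Suppose that (dd^c v)² ∧ ω^k = 0 on U for some k with 0 ≤ k ≤ n − 2.

Fix z₀ ∈ U. Choose F ∈ 𝒪(Ω) and δ > 0 such that |F|² + δ|z|² is less than 1 on Y and greater than 1 at z₀. Composing with a convex nondecreasing function gives a smooth psh function w that vanishes near Y and is strictly psh near z₀. The v_j are supported in a fixed compact set, so (C1) gives

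∫ dd^c w ∧ [v_j] ∧ ω_j^k ∧ β^{n−2−k} = −∫ w (dd^c v_j)² ∧ ω_j^k ∧ β^{n−2−k} → 0.

The integrand on the left is nonnegative, and z₀ was arbitrary. Hence [v_j] ∧ ω_j^k → 0 in mass, locally on U.

Suppose k ≥ 1. Let R_j be either dd^cφ_j ∧ ω_j^{k−1} or ω_j^k. Then 0 ≤ R_j ≤ ω_j^k, and the R_j have locally bounded mass. By Cauchy–Schwarz, d^c v_j ∧ R_j → 0 on U. Applying d gives dd^c v_j ∧ R_j → 0. Taking a linear combination of the two cases, (dd^c v)² ∧ ω^{k−1} = 0 on U.

By induction we reach k = 0. Then dv_j → 0 in L²_loc(U), so v is almost everywhere constant on each component of U. No such component is relatively compact in Ω, since the maximum principle would then place it inside Ŷ. As v has compact support, all the constants are zero. ∎

*Proof of Theorem A.* Outside K we have ωⁿ = 0, so all products of n factors dd^cφ or dd^cψ vanish there. Apply Lemma 5.1 with Y = K̂. ∎

*Proof of Theorem B.* (1) By Theorem A, φ = cu almost everywhere, hence everywhere. A finite set is its own hull, which gives Rashkovskii's conjecture. A multipole Green function tends to 0 at ∂Ω and is maximal away from its poles [L], so it is extreme as well.

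(2) The function u = u_K\* is bounded and nonzero, and tends to 0 at ∂Ω. The measure ωⁿ is carried by K ∩ {u = −1} [BT]. Let u = φ + ψ, and define v as above. The measure (dd^c v)² ∧ ω^{n−2} is dominated in absolute value by a multiple of ωⁿ. Since v has compact support,

∫ [v] ∧ ω^{n−1} = −∫ v dd^c v ∧ ω^{n−1} = −∫ (u + 1)(dd^c v)² ∧ ω^{n−2} = 0.

Apply (C2) with R = ω^{n−1} and with R = dd^cφ ∧ ω^{n−2}. This gives (dd^c v)² ∧ ω^{n−2} = 0 on all of Ω. Lemma 5.1 with Y = ∅ gives φ = cu. ∎

## 6. Proof of Theorem C

The cone PSH⁻(Ω) has a compact base, so it is metrizable and σ-compact. The linearly independent pairs (φ,ψ) form an open, hence σ-compact, subset of its square. Their sums are exactly the nonzero non-extreme elements. So the extreme elements form a G_δ.

In strongly hyperconvex domains, density could be deduced from Theorem B and Poletsky's approximation by multipole Green functions [P]. We give a direct argument.

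Let u ∈ PSH⁻(Ω), u ≠ 0. Choose continuous functions g_j ≤ 0 decreasing to u. Put

K_j = {ρ ≤ −1/j} ∩ (ℝⁿ + i j⁻¹ℤⁿ),

u_j = (sup{w ∈ PSH⁻(Ω) : w ≤ g_j on K_j})\*.

Then u ≤ u_j and u_j ∈ ℒ, and u_j is maximal off K_j by balayage.

The set K_j lies in a product of n plane compact sets, each a finite union of horizontal segments. Such a product is polynomially convex and has measure zero. By Theorem B(1), u_j is therefore extreme or zero. It remains to show that u_j → u pointwise, since dominated convergence then gives convergence in L¹_loc.

We need a one-variable estimate. Let w ≤ 0 be subharmonic on a disc of radius r, with w ≤ b < 0 on the lines Im ζ ∈ j⁻¹ℤ, where j > 4/r. Let x₀ + iy₀ lie in the concentric disc of radius r/2. Consider the rectangle containing this point that is bounded by two consecutive lines and by |x − x₀| = r/4. The harmonic function

H = 16r⁻²((x − x₀)² − (y − y₀)² + j⁻²)

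is nonnegative on the rectangle, and at least 1 on its vertical sides. The maximum principle gives w ≤ b(1 − H) there. Thus

w(x₀ + iy₀) ≤ (1 − ε_j)b, where ε_j = 16/(rj)².

Now fix z ∈ Ω and b with u(z) < b < 0. There is a polydisc about z, of some radius r and relatively compact in Ω, on which g_j < b for all large j. Apply the estimate in each variable in turn to any competitor for u_j. This gives u_j ≤ (1 − ε_j)ⁿ b on the polydisc of radius r/2. Hence limsup u_j(z) ≤ u(z), as required. ∎

## 7. A relative extremal function that is not extreme

Put x = log|z₁| and y = log|z₂|, and let

Ω = {|x| < 1, |y| < 1}, K = {|x| + |y| ≤ ½}.

So Ω is a product of two annuli.

**Proposition 7.1.** *The relative extremal function u_K is continuous, but it is not extreme.*

*Proof.* On the square Q = [−1,1]² consider the convex function

E = max{−1, 2(|x| − 1), 2(|y| − 1), ⅔(|x| + |y| − 2)}.

It vanishes on ∂Q and has nine cells of linearity:

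- the diamond Δ = {|x| + |y| ≤ ½}, on which E = −1;
- four triangles joining a vertex of Δ to the nearest side of Q;
- four triangles joining a side of Δ to the nearest corner of Q.

Every point of these triangles lies on a segment from Δ to ∂Q along which E is affine. The maximum of a competitor for u_K over the tori of constant (x,y) is a convex function, at most 0 everywhere and at most −1 on Δ. It is therefore at most E. Since E itself defines a competitor, u_K = E(x,y).

Let V be the continuous function that is affine on each cell, equals x on Δ, and vanishes at the corners of Q. It exists because all cells other than Δ are triangles. It vanishes on ∂Q.

The function E has a strict crease along every interior edge. So E ± tV are convex for small t > 0. They vanish on ∂Q, hence are nonpositive. Thus

u_K = ½(E + tV) + ½(E − tV)

is a decomposition in PSH⁻(Ω). The summands are not constant on K, so they are not multiples of u_K. ∎

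## 8. Proof of Theorem D

For poles p, q of weight 1, let g be the Green function. The Lempert function at 0 is

ℓ(0) = inf{ log|λ₁λ₂| : F: 𝔻 → Ω holomorphic, F(0) = 0, F(λ₁) = p, F(λ₂) = q }.

On bounded convex domains, allowing discs that pass through only some of the poles gives the same value. This is a result of Wikström quoted in [CW]. As in [T], the point is that g can be estimated by a disc that meets one pole twice.

**The domain.** Let X be the following subset of the closed bidisc:

X = {(ζ, −ζ²) : |ζ| ≤ 1} ∪ {z₁ = ±1, |z₂| ≤ 1} ∪ {|z₁| ≤ 1, z₂ = 1}.

Let Y be its convex hull. Points of the torus 𝕋² are extreme points of the closed bidisc, so Y ∩ 𝕋² = X ∩ 𝕋². Hence Y meets each circle

C_α = {(α₁λ, α₂λ) : |λ| = 1}, α ∈ 𝕋²,

in a finite set. By compactness there is δ > 0 such that every C_α has a point at distance greater than δ from Y. Put

Ω₀ = {z ∈ 𝔻² : dist(z,Y) < δ}.

This is a convex domain containing 0, and its closure contains no circle C_α.

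**An upper bound for g.** For 0 < r < 1 define Φ_r: 𝔻 → 𝔻² by

Φ_r(ζ) = ( ζ(r + ζ²)/(1 + rζ²), −ζ²(r² − ζ²)/(1 − r²ζ²) ).

As r → 1, the first component tends to ζ uniformly away from ±i. The second tends to −ζ² uniformly away from ±1. So Φ_r(ζ) is close to the face z₂ = 1 when ζ is near ±i, close to a face z₁ = ±1 when ζ is near ±1, and close to (ζ,−ζ²) otherwise. Therefore Φ_r(𝔻) ⊂ Ω₀ for r near 1.

Put a = r²/(1 − r + r²), p = (a,0) and q = (0,a). Direct substitution gives

Φ_r(0) = 0, Φ_r(r) = p, Φ_r(i√r) = Φ_r(−i√r) = q.

The negative subharmonic function g∘Φ_r has logarithmic poles at r and ±i√r. Hence

g(0) ≤ log r + 2 log √r = 2 log r.

**A lower bound for ℓ.** We claim that ℓ(0) > 2 log r for all r near 1. Put ε = 1 − r, so that a = r²/(r + ε²) = r + O(ε²).

If the claim fails along a sequence r → 1, there are discs F = (F₁,F₂) in Ω₀, as in the definition of ℓ(0), with |λ₁λ₂| ≤ r² + ε². The Schwarz lemma gives |λ_i| ≥ a for i = 1, 2. Therefore |λ_i| = r + O(ε²).

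The function G_i(λ) = F_i(λ)/λ has modulus at most 1, and |G_i(λ_i)| = a/|λ_i| = 1 − O(ε²). Choose t so that e^{it}G_i(λ_i) > 0, and apply Harnack's inequality to 1 − Re(e^{it}G_i). This gives

1 − |F_i′(0)| ≤ 2(1 − |G_i(λ_i)|)/(1 − |λ_i|) = O(ε).

By Montel's theorem and the equality case of the Schwarz lemma, a subsequence of the discs converges to λ ↦ (α₁λ, α₂λ) with α ∈ 𝕋². Then C_α lies in the closure of Ω₀, a contradiction. So g(0) < ℓ(0) in Ω₀ for r near 1.

**Smoothing.** Fix such an r, and let √r < t < 1. Choose a smooth strongly convex domain Ω ⊂ Ω₀ × 𝔻^{n−2} containing the compact set {(Φ_r(ζ), 0) : |ζ| ≤ t}. Take the poles (p,0) and (q,0).

Projection onto Ω₀ gives ℓ_Ω(0) ≥ ℓ_{Ω₀}(0) > 2 log r. The disc ζ ↦ (Φ_r(tζ), 0) gives g_Ω(0) ≤ 2 log r − 3 log t. For t near 1 we conclude that g_Ω(0) < ℓ_Ω(0). ∎
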